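\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Id}{\mathrm{I}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{center}
{\LARGE\bf A short way from block Toeplitz matrices to the non-Abelian Ablowitz-Ladik hierarchy.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
Cafasso \cite{C} showed that matrix biorthogonal polynomials on the unit circle, evolving under the block Toeplitz lattice, solve the linear problem of the non-Abelian Ablowitz-Ladik hierarchy. We give a short self-contained proof of this theorem and of the associated semidiscrete zero-curvature equations, for all the flows and under the same hypotheses. It rests on the invertibility of finite Toeplitz matrices and on a count of powers of the spectral parameter, and makes no use of $\mathrm{2D}$-Toda. It also gives the matrices of all the flows in closed form.\\
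MSC classes: 37K10, 42C05.
\end{abstract}

\section{Introduction.}

Ablowitz and Ladik \cite{AL} found an integrable lattice version of the nonlinear Schr\"odinger equation. It belongs to a hierarchy whose members have the form
\begin{equation*}
\partial_\tau\cL_N=\cM_{N+1}\cL_N-\cL_N\cM_N,\qquad
\cL_N=\begin{pmatrix} z\Id & x_{N+1}\\ zy_{N+1} & \Id\end{pmatrix},
\end{equation*}
where $\cM_N$ is a Laurent polynomial in the spectral parameter $z$, built from the unknowns $x_j,y_j$. When the unknowns are $n\times n$ matrices the hierarchy is called non-Abelian; this case goes back to \cite{GI}.

The matrix $\cL_N$ is also the transfer matrix of biorthogonal polynomials on the unit circle. For $n=1$ the resulting link with integrable equations was developed in \cite{AVM} and \cite{Ne}. The matrix case is the main result of \cite{C} (Theorem 6.4 and Corollary 6.5 there): if a matrix symbol is multiplied by $\exp\sum_i(t_iz^i-s_iz^{-i})$, then each time $t_i,s_i$ gives an equation of the form above.

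The proof in \cite{C} factorizes two semi-infinite block Toeplitz matrices and derives Sato's equations and the evolution of four wave vectors. It then establishes twelve identities coupling the left and right polynomials and their norms, and uses them to compute four Hessenberg Lax operators. Finally the powers of these operators are folded into $2\times2$ block matrices. Ariznabarreta and Ma\~nas \cite{AM} later treated a larger family of flows, again by Gauss factorization, wave functions and Lax equations, with five-diagonal operators in place of Hessenberg ones.

\medskip
\emph{Can the $2\times2$ block equations be reached without any semi-infinite operator?}
\medskip

We show that they can. Orthogonality says that the product of a polynomial with the symbol has a gap in its sequence of coefficients. The part above the gap is a second solution of the recursion, and $\cM_N$ is obtained by truncating the projector onto this solution. That it is the right matrix is seen by checking which terms fall below, inside and above the gap. This one check (Proposition \ref{key}) gives both the linear problem and the zero-curvature equations.

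The objects we use are known. The recursion and its proof are classical (see \cite{DPS}, and \cite{C} for the present generality), and the symmetry $z\mapsto z^{-1}$ is taken from \cite{C}. Differentiating the orthogonality relations is the usual way to obtain the first scalar flow \cite[\S2.4]{VA}. Our second solution is a formal version of the functions of the second kind. These occur in the scalar deformation equations of Bertola and Gekhtman \cite{BG} and in the Riemann-Hilbert problem of \cite{BDJ}, which was extended to H\"older matrix weights in \cite{CM}. Our projector is a matrix resolvent, and truncating resolvents is a standard way to construct the scalar hierarchy \cite{GHMT,CY}. We express it through formal Schur iterates and inverse Schur iterates, as suggested by Khrushchev's formula \cite{Kh} (see \cite{CGVWW} for matrices).

Our contribution is the argument that joins these objects. Unlike a Riemann-Hilbert argument it needs no analyticity, so it applies to the formal symbols of \cite{C}. Moreover the resolvent is written down directly, whereas in \cite{CY} it is obtained from an overdetermined recursion with a trace and determinant normalization. The plan is the following.
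\begin{itemize}
\item Section 2 fixes the setting and proves the recursion.
\item Section 3 constructs the second solution and the matrices $\cM$.
\item Section 4 proves the theorem and the zero-curvature equations, and works out the first flows.
\end{itemize}

\section{Block Toeplitz flow; biorthogonal polynomials and their recursion.}

Let $\gamma(z)=\sum_{k\in\mathbb Z}\gamma^{(k)}z^k$ be a formal series with $n\times n$ coefficients. The block Toeplitz lattice flow multiplies it by $\exp\sum_{i\geq1}(t_iz^i-s_iz^{-i})$. We only use the consequence
\begin{equation}\label{flow}
\partial_{t_i}\gamma=z^i\gamma,\qquad \partial_{s_i}\gamma=-z^{-i}\gamma,\qquad i\geq1.
\end{equation}
The entries of $\gamma^{(k)}$ may be differentiable functions of the times or formal power series in them. From now on $\gamma$ is multiplied only by Laurent polynomials, so no convergence in $z$ is required. We assume that
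\begin{equation}\label{hyp}
T_N(\gamma):=\big(\gamma^{(k-j)}\big)_{j,k=0}^{N-1}\quad\text{is invertible for every }N\geq1.
\end{equation}
This is the condition for the existence of the block factorizations assumed in \cite{C}.

Let $J=[a,b]$ be a finite interval of integers, empty if $b<a$. A series is \emph{supported in} $J$ if it contains only powers $z^k$ with $k\in J$, and it \emph{vanishes on} $J$ if it contains none of them. If $F$ is supported in $J$, the row of coefficients of $F\gamma$ with indices in $J$ equals the row of coefficients of $F$ times $T_{|J|}$. Hence
\begin{equation}\label{unique}
F\text{ is supported in }J\ \text{ and }\ F\gamma\text{ vanishes on }J\quad\Longrightarrow\quad F=0.
\end{equation}
For the same reason the following polynomials exist and are unique. By Cramer's rule they can be differentiated in the times.

\begin{defin}\label{polys}
For $N\geq0$, the matrix polynomials $P_N=x_N+\dots+z^N\Id$ and $Q_N=\Id+\dots+z^Ny_N$ are determined by the conditions
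$$P_N\gamma\ \text{ vanishes on }[0,N-1],\qquad Q_N\gamma\ \text{ vanishes on }[1,N].$$
In particular $P_0=Q_0=x_0=y_0=\Id$. We put
$$\Psi_N:=\begin{pmatrix}P_N\\Q_N\end{pmatrix},\qquad
\cL_N:=\begin{pmatrix} z\Id & x_{N+1}\\ zy_{N+1} & \Id\end{pmatrix}.$$
\end{defin}

\begin{prop}\label{szego}
For every $N\geq 0$ we have $\Psi_{N+1}=\cL_N\Psi_N$.
\end{prop}
\begin{proof}
The polynomials $P_{N+1}-zP_N-x_{N+1}Q_N$ and $Q_{N+1}-zy_{N+1}P_N-Q_N$ are supported in $[1,N]$, and their products with $\gamma$ vanish on $[1,N]$. Apply \eqref{unique}.
\end{proof}

The symbols $\check\gamma(z):=\gamma(z^{-1})$ and $\gamma^\T$ also satisfy \eqref{hyp}. Indeed $T_N(\check\gamma)$ is $T_N(\gamma)$ with its block rows and columns in reverse order, and $T_N(\gamma^\T)=T_N(\check\gamma)^\T$. So we can define left and right objects, for which we adopt the notation of \cite{C}:
\begin{align*}
\begin{pmatrix}P^{(1)l}_N\\ \tilde P^{(2)r}_N\end{pmatrix}&:=\Psi_N[\gamma], &
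\cL^l_N=\begin{pmatrix} z\Id & x^l_{N+1}\\ zy^r_{N+1} & \Id\end{pmatrix}&:=\cL_N[\gamma],\\
\begin{pmatrix}P^{(1)r}_N& \tilde P^{(2)l}_N\end{pmatrix}&:=\Psi_N[\gamma^\T]^\T, &
\cL^r_N=\begin{pmatrix} z\Id & zy^l_{N+1}\\ x^r_{N+1} & \Id\end{pmatrix}&:=\cL_N[\gamma^\T]^\T.
\end{align*}

\begin{rem}
These are the polynomials of \cite{C}. There $P^{(1)l}_N,P^{(2)l}_N$ and $P^{(1)r}_N,P^{(2)r}_N$ are the monic biorthogonal polynomials for the pairings $\langle F,G\rangle_l$ and $\langle F,G\rangle_r$, which are the constant terms of $F\gamma G^*$ and $F^*\gamma G$. Here $F^*(z)=F(z^{-1})^\T$, and $\tilde F=z^NF^*$ for $F$ of degree $N$. The defining relations
$$\langle P^{(1)l}_N,z^k\Id\rangle_l=\langle P^{(2)r}_N,z^k\Id\rangle_r=\langle z^k\Id,P^{(1)r}_N\rangle_r=\langle z^k\Id,P^{(2)l}_N\rangle_l=0,\qquad 0\leq k<N,$$
say that $P^{(1)l}_N\gamma$ and $\gamma P^{(1)r}_N$ vanish on $[0,N-1]$, while $\tilde P^{(2)r}_N\gamma$ and $\gamma\tilde P^{(2)l}_N$ vanish on $[1,N]$.
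\end{rem}

\section{A second solution of the recursion and the related projector.}

If $X$ is an array of formal series with two block rows, we write $X=X_++X_-$, where
$$X_+\text{ collects the powers }z^k\text{ with }
\begin{cases}k\geq0&\text{in the upper row,}\\ k\geq1&\text{in the lower row.}\end{cases}$$
Inverses are taken among formal series with finitely many negative powers of $z$.

\begin{defin}
$$\Phi_N=\begin{pmatrix}p_N\\q_N\end{pmatrix}:=(\Psi_N\gamma)_+,\qquad
Y_N:=\begin{pmatrix}\Phi_N&\Psi_N\end{pmatrix}=\begin{pmatrix}p_N&P_N\\q_N&Q_N\end{pmatrix}.$$
\end{defin}

\begin{prop}\label{fund}
We have $Y_{N+1}=\cL_NY_N$, the quotients
$$b_N:=P_NQ_N^{-1},\qquad f_N:=-z^{-1}q_Np_N^{-1}$$
are well defined power series in $z$, and $Y_N$ is invertible.
\end{prop}
\begin{proof}
Multiply the recursion of Proposition \ref{szego} by $\gamma$ and keep the strictly positive powers of $z$. On the right, $zP_N\gamma$ and $Q_N\gamma$ give $zp_N$ and $q_N$. On the left we get $\Phi_{N+1}$, since $P_{N+1}\gamma$ has no constant term. Thus $\Phi_{N+1}=\cL_N\Phi_N$.

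By Definition \ref{polys}, $q_N=O(z^{N+1})$ and $p_N=z^N(h_N+O(z))$ for some matrix $h_N$. The row of coefficients of the monic polynomial $P_N$ times $T_{N+1}$ is $(0,\dots,0,h_N)$. Hence $\det T_{N+1}=\det T_N\det h_N$ (with $\det T_0=1$) and $h_N$ is invertible. As $Q_N(0)=\Id$, both quotients are power series. Finally
$$Y_N=\begin{pmatrix}\Id&b_N\\-zf_N&\Id\end{pmatrix}\begin{pmatrix}p_N&0\\0&Q_N\end{pmatrix},$$
and the first factor is invertible because it is unitriangular at $z=0$.
\end{proof}

\begin{defin}\label{defM}
For $N\geq0$ and $i\geq1$ we put
$$R_N:=\begin{pmatrix}\Id\\-zf_N\end{pmatrix}(\Id+zb_Nf_N)^{-1}\begin{pmatrix}\Id&-b_N\end{pmatrix},\qquad
\cM_{i,N}:=(z^{-i}R_N)_-.$$
\end{defin}

Since $P_N-b_NQ_N=0$ and $p_N-b_Nq_N=(\Id+zb_Nf_N)p_N$, we have
\begin{equation}\label{proj}
R_N\Psi_N=0,\qquad R_N\Phi_N=\Phi_N.
\end{equation}
Next we express $\cM_{i,N}$ through the reflection coefficients $x_j,y_j$. We agree that $x_j=y_j=b_j=0$ for $j<0$.

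\begin{prop}\label{local}
The series $b_N$ and $f_N$ satisfy
\begin{equation}\label{riccati}
b_N=x_N+z(\Id-b_Ny_N)b_{N-1},\qquad f_N=y_{N+1}+zf_{N+1}(\Id-x_{N+1}f_N).
\end{equation}
Consequently the blocks of $\cM_{i,N}$ are polynomials with integer coefficients in $z^{-1}$ and the noncommuting variables $x_j,y_j$, $N-i<j\leq N+i$. These polynomials do not depend on $\gamma$, and they depend on $N$ only through a shift of the indices.
\end{prop}
\begin{proof}
Insert the recursion in $P_N=b_NQ_N$ (for $N\geq1$) and in $q_{N+1}=-zf_{N+1}p_{N+1}$. Dividing on the right by $Q_{N-1}$ and by $zp_N$ respectively, we get
$$zb_{N-1}+x_N=b_N(zy_Nb_{N-1}+\Id),\qquad y_{N+1}-f_N=-zf_{N+1}(\Id-x_{N+1}f_N).$$
This is \eqref{riccati}; for $N\leq0$ the first equation is trivial. Equations \eqref{riccati} give each coefficient of $b_N$ and $f_N$ in terms of coefficients of lower order. By induction on $k$, the coefficient of $z^k$ is a universal polynomial in the $x_j,y_j$, with $N-k\leq j\leq N$ for $b_N$ and $N+1\leq j\leq N+k+1$ for $f_N$. Only the coefficients with $k<i$ enter $\cM_{i,N}$, and $(\Id+zb_Nf_N)^{-1}$ is a geometric series.
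\end{proof}

To display this dependence we write $\cM_{i,N}=\cM_{i,N}(x,y;z)$.

\section{Time evolution and semidiscrete zero-curvature equations.}

All the dynamics is contained in the next proposition.

\begin{prop}\label{key}
For $i\geq1$ and $N\geq0$,
$$\partial_{s_i}\Psi_N=\cM_{i,N}\Psi_N,\qquad \partial_{s_i}\Phi_N=(\cM_{i,N}-z^{-i})\Phi_N.$$
\end{prop}
\begin{proof}
We drop the indices and put $\partial:=\partial_{s_i}$ and $\cK:=(z^{-i}R)_+$. As $\cM+\cK=z^{-i}R$, equations \eqref{proj} read
\begin{equation}\label{MK}
\cM\Psi=-\cK\Psi,\qquad (\cM-z^{-i})\Phi=-\cK\Phi.
\end{equation}
Divide the exponents $k$ of $z$ into three ranges, the middle one being empty if $N=0$:
\begin{center}
\begin{tabular}{l|c|c|c}
 & below the gap & the gap & above the gap\\ \hline
upper row & $k\leq-1$ & $0\leq k\leq N-1$ & $k\geq N$\\
lower row & $k\leq0$ & $1\leq k\leq N$ & $k\geq N+1$
\end{tabular}
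\end{center}
Thus $\cM$ lies entirely below the gap and $\cK$ has no term below it.

We claim that $\Delta:=\partial\Psi-\cM\Psi$ is supported in the gap. This holds for $\partial\Psi$, because $P$ is monic and $Q(0)=\Id$. Since $\Psi$ contains only the powers $z^0,\dots,z^N$, the column $\cM\Psi$ has no term above the gap and $\cK\Psi$ has no term below it. So the claim follows from \eqref{MK}.

By Definition \ref{polys}, $\Psi\gamma=\Phi+\Theta$, with $\Phi$ above the gap and $\Theta:=(\Psi\gamma)_-$ below it. From $\partial\gamma=-z^{-i}\gamma$ and \eqref{MK} we obtain
$$\Delta\gamma=(\partial+z^{-i}-\cM)(\Psi\gamma)=\big[\partial\Phi+\cK\Phi\big]+\big[\partial\Theta+z^{-i}\Theta-\cM\Theta\big].$$
The first bracket lies above the gap, because $\Phi=O(z^N)$. The second lies below it, because $\Theta$ has no positive powers. Hence $\Delta\gamma$ vanishes on the gap, and \eqref{unique}, applied to each block row, gives $\Delta=0$. The two brackets now add up to zero and lie in disjoint ranges, so each is zero. In particular $\partial\Phi=-\cK\Phi=(\cM-z^{-i})\Phi$.
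\end{proof}

Let $\sigma:=\left(\begin{smallmatrix}0&\Id\\ \Id&0\end{smallmatrix}\right)$ and define, for $\tau=t_i$ or $\tau=s_i$,
\begin{gather*}
\cM^l_{s_i,N}:=\cM_{i,N}(x,y;z),\qquad \cM^l_{t_i,N}:=-\sigma\,\cM_{i,N}(y,x;z^{-1})\,\sigma,\\
\cM^r_{\tau,N}:=\big(\cM^l_{\tau,N}[\gamma^\T]\big)^\T.
\end{gather*}

\begin{thm}[\cite{C}]\label{main}
Assume \eqref{flow} and \eqref{hyp}. For every $N\geq0$, $i\geq1$ and $\tau\in\{t_i,s_i\}$,
\begin{gather}
\partial_\tau\begin{pmatrix}P^{(1)l}_N\\ \tilde P^{(2)r}_N\end{pmatrix}
=\cM^l_{\tau,N}\begin{pmatrix}P^{(1)l}_N\\ \tilde P^{(2)r}_N\end{pmatrix},\label{left}\\
\partial_\tau\begin{pmatrix}P^{(1)r}_N& \tilde P^{(2)l}_N\end{pmatrix}
=\begin{pmatrix}P^{(1)r}_N& \tilde P^{(2)l}_N\end{pmatrix}\cM^r_{\tau,N}.\label{right}
\end{gather}
The blocks of $\cM^l_{\tau,N}$ are universal polynomials in $z^{\pm1},x^l_j,y^r_j$, and those of $\cM^r_{\tau,N}$ are universal polynomials in $z^{\pm1},x^r_j,y^l_j$, where $N-i<j\leq N+i$.
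\end{thm}
\begin{proof}
For $\tau=s_i$, equation \eqref{left} is Proposition \ref{key}. The symbol $\check\gamma$ satisfies \eqref{flow} in the times $\check s_i=-t_i$, $\check t_i=-s_i$. The map $k\mapsto N-k$ exchanges $[0,N-1]$ and $[1,N]$, so the objects attached to $\check\gamma$ by Definition \ref{polys} obey
\begin{equation}\label{sym}
\Psi_N(z)=z^N\sigma\check\Psi_N(z^{-1}),\qquad \check x_N=y_N,\quad \check y_N=x_N,\qquad \cL_N(z)=z\,\sigma\check\cL_N(z^{-1})\sigma.
\end{equation}
Thus Proposition \ref{key} for $\check\gamma$ gives \eqref{left} for $\tau=t_i$. Equation \eqref{right} is the transpose of \eqref{left} for $\gamma^\T$, which also satisfies \eqref{flow}. The last assertion follows from Proposition \ref{local}.
\end{proof}

\begin{corol}[Zero-curvature equations of the non-Abelian hierarchy, \cite{C}]\label{zc}
For every $N\geq0$, $i\geq1$ and $\tau\in\{t_i,s_i\}$,
\begin{gather}
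\partial_\tau\cL^l_N=\cM^l_{\tau,N+1}\cL^l_N-\cL^l_N\cM^l_{\tau,N},\label{zcl}\\
\partial_\tau\cL^r_N=\cL^r_N\cM^r_{\tau,N+1}-\cM^r_{\tau,N}\cL^r_N.\label{zcr}
\end{gather}
\end{corol}
\begin{proof}
Differentiate $Y_{N+1}=\cL_NY_N$ with respect to $s_i$ and use Proposition \ref{key}. The terms $z^{-i}\Phi_{N+1}$ and $z^{-i}\cL_N\Phi_N$ cancel, leaving
$$\big(\partial_{s_i}\cL_N-\cM_{i,N+1}\cL_N+\cL_N\cM_{i,N}\big)Y_N=0.$$
Since $Y_N$ is invertible, \eqref{zcl} holds for $\tau=s_i$. This is an identity of Laurent polynomials. Writing it for $\check\gamma$, replacing $z$ by $z^{-1}$ and using \eqref{sym}, we get \eqref{zcl} for $\tau=t_i$. Equation \eqref{zcr} is the transpose of \eqref{zcl} for $\gamma^\T$.
\end{proof}

\begin{rem}
In \cite{C} the corollary is presented as the compatibility condition of the recursion with \eqref{left} and \eqref{right}. By itself, compatibility gives \eqref{zcl} only after multiplication by the $2n\times n$ matrix $\Psi_N$. For instance $\Psi_0$ is constant, so replacing $\cM^l_{\tau,0}$ by $0$ would preserve \eqref{left} and violate \eqref{zcl}. The second solution takes care of this point.
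\end{rem}

\begin{rem}
The Hessenberg operators of \cite[Theorem 6.2]{C} played no role, but they can be recovered from Proposition \ref{szego}. It gives $zP_N=P_{N+1}-x_{N+1}Q_N$ and $Q_N=y_NP_N+(\Id-y_Nx_N)Q_{N-1}$, whence
$$zP_N=P_{N+1}-\sum_{m=0}^Nx_{N+1}(\Id-y_Nx_N)\cdots(\Id-y_{m+1}x_{m+1})\,y_mP_m.$$
This describes the first operator. Up to transposition and conjugation by a block diagonal matrix, the other three are given by the same formula for $\check\gamma$, $\gamma^\T$ and $\check\gamma^\T$.
\end{rem}

\begin{ex}[The case $i=1$ and the matrix discrete nonlinear Schr\"odinger system]
By \eqref{riccati}, $b_N=x_N+O(z)$ and $f_N=y_{N+1}+O(z)$. Definition \ref{defM} then gives
$$\cM^l_{s_1,N}=\begin{pmatrix}z^{-1}\Id&-z^{-1}x_N\\-y_{N+1}&y_{N+1}x_N\end{pmatrix},\qquad
\cM^l_{t_1,N}=\begin{pmatrix}-x_{N+1}y_N&x_{N+1}\\zy_N&-z\Id\end{pmatrix},$$
which are the matrices found in \cite{C}. For $N\geq1$, equations \eqref{zcl} yield
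\begin{align*}
\partial_{s_1}x_N&=(\Id-x_Ny_N)x_{N-1}, & \partial_{s_1}y_N&=-y_{N+1}(\Id-x_Ny_N),\\
\partial_{t_1}x_N&=x_{N+1}(\Id-y_Nx_N), & \partial_{t_1}y_N&=-(\Id-y_Nx_N)y_{N-1}.
\end{align*}
Along the line $t_1=s_1=\tau$, the matrices $u_N:=e^{-2\tau}x_N$ and $v_N:=e^{2\tau}y_N$ therefore solve
\begin{equation*}
\begin{cases}
\partial_\tau u_N=u_{N+1}-2u_N+u_{N-1}-u_{N+1}v_Nu_N-u_Nv_Nu_{N-1}\\[4pt]
\partial_\tau v_N=-v_{N+1}+2v_N-v_{N-1}+v_{N+1}u_Nv_N+v_Nu_Nv_{N-1}.
\end{cases}
\end{equation*}
The pair $x^r_N,y^l_N$ leads to the same system with every product reversed.
\end{ex}

\end{document}
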